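\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\def\RR{\mathbb{R}}
\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\TT{\mathcal{T}}
\def\eps{\varepsilon}

\title{Heat kernel, Martin representation and Relative Fatou Theorem for fractional Laplacian with a supercritical drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $L=\Delta^{\alpha/2}+b\cdot\nabla$, where $\alpha\in(0,1]$ and $b$ is H\"older continuous of order greater than $1-\alpha$. On every bounded Lipschitz open set we prove sharp two-sided estimates of the Dirichlet heat kernel of $L$, and we identify the minimal Martin boundary by an integral test along the flow of $b$. For $\alpha<1$ the Relative Fatou Theorem holds at the outflow boundary in cusps around the flow lines. It fails in wider cusps and in cones.
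\end{abstract}

\section{Introduction and Preliminaries}

The operator
\begin{equation}\label{eq:L}
L=\Delta^{\alpha/2}+b\cdot\nabla
\end{equation}
generates an $\alpha$-stable process with drift on $\RR^d$, $d\ge2$. In a short time $t$ the noise moves this process by about $t^{1/\alpha}$ and the drift moves it by about $t$. Thus the drift is a perturbation only when $\alpha>1$. In the \emph{supercritical} case $\alpha<1$ it is the leading term.

This paper has three aims, all concerning the range $\alpha\le1$:

\medskip
(i) to find sharp estimates of the Dirichlet heat kernel and the Green function of $L$,

(ii) to determine the Martin boundary and obtain the Martin representation,

(iii) to find the correct form of the Relative Fatou Theorem when $\alpha<1$.
\medskip

For $b=0$ these questions are answered in \cite{BGR}, in \cite{B,CS,BKK} and in \cite{BD,MR,Kim}, respectively. For $\alpha>1$, Kato class drifts and $\mathcal C^{1,1}$ sets, Bogdan and Jakubowski \cite{BJ} and Chen, Kim and Song \cite{CKS} showed that the Green function and the heat kernel of $L$ are comparable with those of $\Delta^{\alpha/2}$. Building on \cite{BJ}, Graczyk, Jakubowski and Luks \cite{GJL} proved the Martin representation and the non-tangential Relative Fatou Theorem in that setting. Their article is our point of departure.

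For $\alpha<1$ comparability is false, as observed in \cite{BJ}. Jakubowski's work on Ornstein--Uhlenbeck processes \cite{J1,J2} shows that even the scale invariant Harnack inequality may fail. The general factorization theorems of \cite{CKSV,ChoS} assume the standard stable-like bounds of the free heat kernel, which hold for $\alpha=1$ but not for $\alpha<1$. The heat kernel of $L$ on the whole space was estimated by Knopova and Kulik \cite{KK} and by Menozzi and Zhang \cite{MZ}. The closest work on bounded sets is that of Zhang and Zhao \cite{ZZ}. They solve the supercritical Dirichlet problem on $\mathcal C^2$ domains and bound the boundary decay of solutions from above, assuming either that the normal component of $b$ has constant sign or that $\alpha\ge1/2$. We know of no earlier two-sided Dirichlet heat kernel estimate, Martin representation or Fatou theorem for (\ref{eq:L}) in the supercritical case.

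\medskip
Throughout the paper $0<\alpha\le1$, the vector field $b$ is bounded and $\beta$-H\"older on $\RR^d$ with $1-\alpha<\beta\le1$, and $D$ is a nonempty bounded Lipschitz open set. We assume nothing about the direction of $b$ on $\partial D$. Let $Z$ be the isotropic $\alpha$-stable process, with L\'evy density $j(z)=\mathcal A_{d,\alpha}|z|^{-d-\alpha}$. The equation
$$X_t=x+\int_0^tb(X_s)\,ds+Z_t$$
has a unique weak solution $(X,\PP^x)$, which is a strong Markov process, see \cite{MZ}. For $\beta<1-\alpha$ uniqueness may fail \cite{TTW}.

A \emph{trajectory} is a solution $\gamma:\RR\to\RR^d$ of $\gamma'=b(\gamma)$. Trajectories need not be unique. For each $y$ we fix one, $t\mapsto\theta_ty$, with $\theta_0y=y$, and we write $\xi_ty=\theta_{-t}y$. The choice will not matter. The only estimate for $L$ that we take from the literature is the following one \cite[Theorem 1.1 and Remark 1.3]{MZ}.

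\medskip\noindent
{\bf Whole space estimate.} {\it The process $X$ has a transition density $p(t,x,y)$, continuous in $x$ and $y$, and}
\begin{equation}\label{eq:MZ}
p(t,x,y)\approx \frac{t}{(t^{1/\alpha}+|\theta_tx-y|)^{d+\alpha}},\qquad 0<t\le1,\ x,y\in\RR^d .
\end{equation}

Here $f\approx g$ means $cg\le f\le Cg$. Positive constants $c,C$ may change from line to line, and depend only on $d,\alpha,\beta,b,D$ unless we say otherwise.

Let $\tau_U$ be the first exit time of $X$ from $U$. Put $\tau=\tau_D$ and $\delta(x)=\dist(x,D^c)$. For $x,y\in D$ the Dirichlet heat kernel and the Green function of $L$ are
\begin{equation}\label{eq:Hunt}
p_D(t,x,y)=p(t,x,y)-\EE^x[p(t-\tau,X_\tau,y);\tau<t],\qquad G(x,y)=\int_0^\infty p_D(t,x,y)\,dt .
\end{equation}
Both are zero if $x\notin D$ or $y\notin D$. A function $u:\RR^d\to[0,\infty)$ is \emph{singular $L$-harmonic} on $D$ if $u=0$ on $D^c$ and $u(x)=\EE^xu(X_{\tau_U})$ for all open $U\Subset D$ and $x\in U$. The survival probability and its dual are
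$$m_t(x)=\PP^x(\tau>t)=\int_Dp_D(t,x,z)\,dz,\qquad m^*_t(y)=\int_Dp_D(t,z,y)\,dz .$$
Finally,
$$h_t(y)=\max_{0\le s\le t}\dist(\xi_sy,D)$$
measures how far the backward trajectory of $y$ gets from $D$.

\medskip
Section \ref{sec:prep} contains estimates of $X$ in tubes around trajectories. In Section \ref{sec:heat} we prove our main result, Theorem \ref{th:heat}: for small $t$ and all $x,y\in D$,
$$p_D(t,x,y)\approx\frac{\int_0^tm_s(x)\,m^*_{t-s}(y)\,ds}{\big(t^{1/\alpha}+|x-\xi_ty|+h_t(y)\big)^{d+\alpha}} .$$
This replaces the factorization $p_D\approx m_t(x)m_t^*(y)p$ of Bogdan, Grzywny and Ryznar \cite{BGR}, which in general is false for $\alpha<1$. For drifts transversal to $\partial D$ we deduce an explicit estimate of $G$ (Corollary \ref{cor:explicit}).

In Section \ref{sec:Martin} we show that the Martin kernel exists at every $Q\in\partial D$, and that it is $L$-harmonic if and only if
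\begin{equation}\label{eq:test}
\int_0^1h_t(Q)^{-\alpha}\,dt=\infty .
\end{equation}
These points carry the Martin representation (Theorems \ref{th:exist}--\ref{th:repr}). For a ball and a constant nonzero drift they form the whole sphere if $\alpha=1$, a closed hemisphere if $1/2\le\alpha<1$, and an open hemisphere if $\alpha<1/2$.

In Section \ref{sec:Fatou} we prove the Relative Fatou Theorem at the points where $b$ is directed out of $D$, and show that its approach regions have the optimal width (Theorems \ref{th:Fatou} and \ref{th:sharp}). Unlike Theorem \ref{th:heat} and the results of Section \ref{sec:Martin}, it says nothing about points where $b$ is tangent to $\partial D$.

\section{Preparatory results}\label{sec:prep}

We will use the notation
$$S_t(x)=\int_0^tm_s(x)\,ds=\EE^x[t\wedge\tau],\qquad S_t^*(y)=\int_0^tm_s^*(y)\,ds,$$
$$\Lambda=\Lambda(t,x,y)=t^{1/\alpha}+|x-\xi_ty|,\qquad R=R(t,x,y)=\Lambda+h_t(y).$$
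For $t\le1$ and $x,y\in D$ we have $h_t(y)\le\|b\|_\infty t$ and $R\le R_0:=1+\diam D+2\|b\|_\infty$.

\subsection{Trajectories and tubes}

\begin{lem}\label{lem:flow}
For every $\eta\in(0,1)$ there is $t(\eta)>0$ such that the difference $w$ of any two trajectories satisfies
$$|w(s)-w(s')|\le\eta\big(|w(s')|+t^{1/\alpha}\big)\quad\text{whenever } |s-s'|\le t\le t(\eta).$$
\end{lem}
\begin{proof}
Put $\rho=|w(s')|+t^{1/\alpha}$. As long as $|w|\le2\rho$ we have $|w'|\le C\rho^\beta$. It remains to note that $\alpha+\beta>1$ and
\begin{equation}\label{eq:bal}
t\rho^\beta\le t^{(\alpha+\beta-1)/\alpha}\rho\quad\text{for }\rho\ge t^{1/\alpha}.\qedhere
\end{equation}
\end{proof}

We fix $0<t_0\le t(1/4)\wedge\frac12$. It will be decreased finitely many times in this section. Unless stated otherwise, Lemma \ref{lem:flow} is used with $\eta=1/4$. By (\ref{eq:MZ}), Lemma \ref{lem:flow} and the boundedness of $b$,
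\begin{equation}\label{eq:free}
p(t,x,y)\approx t\Lambda^{-d-\alpha},\qquad \Lambda\ge c(1\wedge|x-y|)^{1/\alpha},\qquad t\le1 .
\end{equation}
By dominated convergence in (\ref{eq:Hunt}), $p_D(t,x,\cdot)$ is continuous on $D$. Hence the Chapman--Kolmogorov equations for $p_D$ hold at all points. Since $\int p(t,z,y)\,dz\le C$ for $t\le 1$, they give
\begin{equation}\label{eq:mono}
m^*_t\le C,\qquad m_t^*\le Cm_s^*,\qquad tm_t^*\le CS_t^*,\qquad S_t^*\le CS^*_{t/2},\qquad 0<s\le t\le1 .
\end{equation}
The same holds for $m$ and $S$. Cutting the time interval into three parts, we get
\begin{equation}\label{eq:diag}
p_D(t,x,y)\le Ct^{-d/\alpha}m_{t/3}(x)m^*_{t/3}(y)\le Ct^{-2-d/\alpha}S_t(x)S_t^*(y),\qquad t\le1 .
\end{equation}
If $\Lambda\le3t^{1/\alpha}$ and $t/\delta(y)$ is small, then (\ref{eq:Hunt}) and (\ref{eq:free}) give $p_D(t,x,y)\ge ct^{-d/\alpha}-Ct\delta(y)^{-d-\alpha}\ge\frac c2t^{-d/\alpha}$. Integration in either variable yields
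\begin{equation}\label{eq:interior}
m_t(x)\ge c,\qquad m_t^*(x)\ge c\qquad\text{for } t\le c\,\delta(x).
\end{equation}

\begin{lem}\label{lem:tube}
Let $\gamma$ be a trajectory and $Y_s=|X_s-\gamma(s)|$.

(i) Let $0<r\le\rho\le R_0$. Suppose that $Y_0\le\rho$ and $\sigma=\inf\{s:Y_s\ge\rho+r\}$, or that $Y_0\ge\rho+r$ and $\sigma=\inf\{s:Y_s\le\rho\}$. Then for every bounded stopping time $T$,
$$\PP^x(\sigma\le T)\le C\rho^{1-\alpha}r^{-1}\,\EE^xT .$$

(ii) If $t\le t_0$, $r\ge t^{1/\alpha}$ and $Y_0\le r/2$, then $\PP^x(\sup_{s\le t}Y_s<r)\ge c$.
\end{lem}
\begin{proof}
(i) Take $\varphi:\RR^d\to[0,1]$ with $|\nabla\varphi|\le C/r$ and $|\nabla^2\varphi|\le C/r^2$, equal to $0$ on the one of the sets $\{|z|\le\rho\}$, $\{|z|\ge\rho+r\}$ that contains $x-\gamma(0)$, and equal to $1$ on the other. For $f(s,z)=\varphi(z-\gamma(s))$ we have
$$|(\partial_s+L)f|\le|\Delta^{\alpha/2}f|+|b(z)-b(\gamma(s))|\,|\nabla f|\le C(r^{-\alpha}+\rho^\beta r^{-1})\le C\rho^{1-\alpha}r^{-1}.$$
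Now apply It\^o's formula at the time $\sigma\wedge T$.

(ii) By scaling, the event $\sup_{s\le t}|Z_s|\le r/4$ has probability at least $c$. On this event, for $s\le t$ up to and including the first time when $Y\ge r$, we have $Y_s\le 3r/4+Ctr^\beta$. By (\ref{eq:bal}) this is at most $7r/8$ if $t_0$ is small.
\end{proof}

Under $\PP^x$ we write $\sigma_r=\inf\{s:|X_s-\theta_sx|\ge r\}$. Part (i) gives
\begin{equation}\label{eq:exit}
\PP^x(\sigma_r\le t\wedge\tau)\le Cr^{-\alpha}S_t(x),\qquad r\le R_0 .
\end{equation}

\begin{lem}\label{lem:stop}
Let $x,y\in D$ and $t>0$. Let $W\subset\RR\times\RR^d$ be an open set containing $(0,x)$, and let $\sigma$ be the first exit time of $(s,X_s)$ from $W$. If $(t,y)\notin\overline W$, then
\begin{equation}\label{eq:SM}
p_D(t,x,y)=\EE^x[p_D(t-\sigma,X_\sigma,y);\ \sigma<t\wedge\tau].
\end{equation}
If $F(s,z)\ge0$ vanishes on $\overline W$ and for $z\notin D$, then
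\begin{equation}\label{eq:IW}
\EE^x[F(\sigma,X_\sigma);\ \sigma<t\wedge\tau]=\EE^x\int_0^{t\wedge\sigma\wedge\tau}\int F(s,z)j(z-X_s)\,dz\,ds .
\end{equation}
\end{lem}
\begin{proof}
The process $p_D(t-s,X_s,y){\bf 1}_{s<\tau}$ is a bounded martingale on $[0,t-\eps]$. Stop it at $\sigma\wedge(t-\eps)$. On $\{\sigma>t-\eps\}$ the point $X_{t-\eps}$ stays away from $y$ for small $\eps$, so this event contributes $O(\eps)$ by (\ref{eq:free}). Letting $\eps\to0$ we get (\ref{eq:SM}). The jumps of $X$ are those of $Z$, so (\ref{eq:IW}) is the Ikeda--Watanabe (compensation) formula.
\end{proof}

\subsection{An upper bound}

The iteration in the next proof is related to the box method, used for jump processes in \cite{CC,ChoS}. It allows us to avoid the adjoint of $L$, whose zero order term $-\operatorname{div}b$ is only a distribution.

\begin{lem}\label{lem:upper}
For $t\le1$ and $x,y\in D$ we have $p_D(t,x,y)\le CS_t^*(y)R^{-d-\alpha}$.
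\end{lem}
\begin{proof}
It suffices to prove the bound with $R$ replaced by each of its three summands. For $t^{1/\alpha}$ this follows from (\ref{eq:diag}), because $S_t(x)\le t$.

Next let $\rho=|x-\xi_ty|\ge t^{1/\alpha}$. For $n\ge0$ put
$$\rho_n=\frac\rho2+\frac{\rho}{n+2},\qquad r_n=\frac{\rho_n-\rho_{n+1}}2,\qquad T_n=2^{-n}\rho^\alpha,$$
$$N_n=\sup\{p_D(s,z,y):\ 0<s\le t\wedge T_n,\ |z-\xi_sy|\ge\rho_n\}.$$
Then $p_D(t,x,y)\le N_0$, and $N_n\le C\rho^{-d}$ by (\ref{eq:free}). Take $s$ and $z\in D$ as in the definition of $N_n$, and let $\sigma=\inf\{u:|X_u-\xi_{s-u}y|\le\rho_n-r_n\}$. By Lemma \ref{lem:tube}(i),
$$\PP^z(\sigma\le s)\le\eps_n:=C(n+2)^22^{-n}.$$
Apply (\ref{eq:SM}) to $p_D(s,z,y)$. The event $|X_\sigma-\xi_{s-\sigma}y|<\rho_{n+1}$ requires a jump longer than $r_n$. By (\ref{eq:IW}) it contributes at most $Cr_n^{-d-\alpha}S_t^*(y)$. On the complementary event, $p_D(s-\sigma,X_\sigma,y)$ is at most $N_{n+1}$ if $s-\sigma\le T_{n+1}$, and at most $CT_{n+1}^{-1-d/\alpha}S_t^*(y)$ otherwise, by (\ref{eq:diag}). With $q=2^{1+d/\alpha}$ we obtain
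$$N_n\le Cq^n\rho^{-d-\alpha}S_t^*(y)+\eps_nN_{n+1}.$$
The sequence $(N_n)$ is bounded and $\sum_nq^n\eps_0\cdots\eps_{n-1}<\infty$. Hence $N_0\le C\rho^{-d-\alpha}S_t^*(y)$.

Finally let $h_t(y)=\dist(\xi_sy,D)>0$, where $0<s\le t$. By the cases already proved, $p_D(s,z,y)\le CS_t^*(y)h_t(y)^{-d-\alpha}$ for all $z\in D$. The Chapman--Kolmogorov equations carry this bound to the time $t$.
\end{proof}

Integrating, we get for $t\le1$ and $r>0$
\begin{equation}\label{eq:tail}
\int_{|z-\xi_ty|\ge r}p_D(t,z,y)\,dz\le Cr^{-\alpha}S_t^*(y),\qquad m_t^*(y)\le\frac{CS_t^*(y)}{t+h_t(y)^\alpha}.
\end{equation}
By (\ref{eq:free}) we also have
\begin{equation}\label{eq:far}
p_D(t,z,y)\le C_\rho S_t^*(y)\qquad\text{if }|z-y|\ge\rho,\ t\le1 .
\end{equation}

\subsection{Lower bounds}

The trajectories of $x$ and $y$ may leave $D$. The Lipschitz condition provides a nearby trajectory that does not.

\begin{lem}\label{lem:safe}
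There is $r_0\in(0,1)$ such that, for $t_0$ small enough, $t_0^{1/\alpha}+\|b\|_\infty t_0\le r_0$ and the following holds. If $x,y\in D$, $t\le t_0$ and $t^{1/\alpha}+h_t(y)\le r\le r_0$, then there is a point $a$ such that for all $s\in[0,t]$
$$\delta(\xi_sa)\ge10r,\qquad 10r\le|\xi_sa-\xi_sy|\le Cr,\qquad|\xi_sa-\theta_{t-s}x|\ge10r .$$
\end{lem}
\begin{proof}
Since $D$ is Lipschitz, there are $\lambda\in(0,1/2]$, $r_1\in(0,1]$ and, for each $y\in D$, a unit vector $e$ such that
$$B(w+ue,\lambda u)\subset D\quad\text{for } w\in\overline D\cap B(y,r_1),\ 0<u\le r_1 .$$
Let $r_0=\lambda r_1/120$, and take $t_0\le t(\lambda/4)$ so small that the first assertion holds. Put $a=y+ue$, where $u=30r/\lambda$ or $u=120r/\lambda$. Lemma \ref{lem:flow} with $\eta=\lambda/4$ gives
$$|\xi_sa-\xi_sy-ue|\le\lambda u/2,\qquad 0\le s\le t .$$
This implies the bounds for $|\xi_sa-\xi_sy|$. Choose $w\in\overline D$ with $|w-\xi_sy|\le r$. Then $|w-y|\le2r_0<r_1$, so $\delta(\xi_sa)\ge\lambda u/2-r\ge10r$. The two values of $u$ give points $\xi_ta$ at distance at least $90r/\lambda-75r>100r$ from each other. For one of them $|\xi_ta-x|\ge50r$, and Lemma \ref{lem:flow} yields the last inequality.
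\end{proof}

\begin{lem}\label{lem:lower}
Let $x,y,t,r,a$ be as in Lemma \ref{lem:safe}.

(i) If $t/2\le T\le t$ and $z\in B(\xi_Ta,r)$, then $p_D(T,z,y)\ge cr^{-d-\alpha}S_t^*(y)$.

(ii) If $r=R\wedge r_0$, then $\PP^x\big(\tau>t,\ X_{t/2}\in B(\xi_{t/2}a,r)\big)\ge cr^{-\alpha}S_t(x)$.
\end{lem}
\begin{proof}
Let $\eps\in(0,1/2)$ be a small constant, and recall that $t\le r^\alpha$.

(i) Let $\sigma=\inf\{u:|X_u-\xi_{T-u}a|\ge2r\}$. By Lemma \ref{lem:tube}(ii), $\PP^z(\sigma\wedge\tau>T)\ge c$. In (\ref{eq:SM}) we keep only the jumps into $B(\xi_{T-\sigma}y,r)$. By (\ref{eq:IW}) and (\ref{eq:tail}),
$$p_D(T,z,y)\ge cr^{-d-\alpha}\int_0^{\eps t}\int_{B(\xi_sy,r)}p_D(s,w,y)\,dw\,ds\ge cr^{-d-\alpha}(1-C\eps)S^*_{\eps t}(y).$$
We conclude by (\ref{eq:mono}).

(ii) By (\ref{eq:exit}) and (\ref{eq:mono}),
$$\EE^x[\eps t\wedge\sigma_r\wedge\tau]\ge S_{\eps t}(x)-\eps t\,\PP^x(\sigma_r\le\eps t\wedge\tau)\ge(1-C\eps)S_{\eps t}(x)\ge cS_t(x).$$
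Since $r\approx R$, Lemmas \ref{lem:flow} and \ref{lem:safe} give $10r\le|\theta_sx-\xi_{t-s}a|\le Cr$ for $0\le s\le t$. By (\ref{eq:IW}), with probability at least $cr^{-\alpha}S_t(x)$ we have $\sigma_r<\eps t\wedge\tau$ and $X_{\sigma_r}\in B(\xi_{t-\sigma_r}a,r/2)$. By the strong Markov property and Lemma \ref{lem:tube}(ii), with conditional probability at least $c$ we then have $X_s\in B(\xi_{t-s}a,r)\subset D$ for all $s\in[\sigma_r,t]$.
\end{proof}

Integrating (i) with $T=t$ and $r=t^{1/\alpha}+h_t(y)$, and using (\ref{eq:tail}), we obtain
\begin{equation}\label{eq:ODE}
m_t^*(y)\approx\frac{S_t^*(y)}{t+h_t(y)^\alpha},\qquad y\in D,\ t\le t_0 .
\end{equation}
This differential relation for $S_t^*(y)$ is the source of the test (\ref{eq:test}).

\section{Heat kernel and Green function}\label{sec:heat}

\subsection{Estimates for a general drift}

\begin{thm}\label{th:heat}
({\bf Dirichlet heat kernel estimate}) For all $x,y\in D$ and $0<t\le t_0$,
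$$p_D(t,x,y)\approx\frac{\int_0^tm_s(x)\,m^*_{t-s}(y)\,ds}{\big(t^{1/\alpha}+|x-\xi_ty|+h_t(y)\big)^{d+\alpha}} .$$
\end{thm}
\begin{proof}
Denote the numerator by $I$, and put $J=R^{-\alpha}S_t(x)S_t^*(y)$. We use Lemma \ref{lem:lower} with $r=R\wedge r_0\approx R$ and $T=t/2$. Together with the Chapman--Kolmogorov equations it gives
\begin{equation}\label{eq:J}
p_D(t,x,y)\ge cR^{-d-\alpha}J,\qquad I\ge m_t(x)S_t^*(y)\ge cJ .
\end{equation}
It is therefore enough to show that
\begin{equation}\label{eq:goal}
R^{d+\alpha}p_D(t,x,y)\le C(I+J),\qquad I\le C\big(R^{d+\alpha}p_D(t,x,y)+J\big).
\end{equation}
Let $\rho=R/100$ and $\sigma=\sigma_\rho$.

\emph{Case 1: $t^{1/\alpha}\ge\rho$.} By (\ref{eq:diag}), $R^{d+\alpha}p_D(t,x,y)\le CJ$. Splitting $I$ at $s=t/2$ and using (\ref{eq:mono}), we get $I\le CS_t(x)S_t^*(y)/t\le CJ$.

\emph{Case 2: $t^{1/\alpha}<\rho$ and $|x-\xi_ty|\ge R/4$.} By Lemma \ref{lem:flow}, $R/6\le|\theta_sx-\xi_{t-s}y|\le2R$ for $0\le s\le t$, so (\ref{eq:SM}) applies. By (\ref{eq:IW}), the contribution of the event $X_\sigma\in B(\xi_{t-\sigma}y,\rho)$ is comparable to $R^{-d-\alpha}I_0$, where
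$$I_0=\int_0^t\PP^x(s<\sigma\wedge\tau)\int_{B(\xi_{t-s}y,\rho)}p_D(t-s,z,y)\,dz\,ds .$$
By Lemma \ref{lem:upper} and (\ref{eq:exit}), the complementary event contributes at most $CR^{-d-\alpha}J$. Moreover, (\ref{eq:exit}) and (\ref{eq:tail}) give
$$0\le m_s(x)-\PP^x(s<\sigma\wedge\tau)\le CR^{-\alpha}S_t(x),$$
$$0\le m^*_{t-s}(y)-\int_{B(\xi_{t-s}y,\rho)}p_D(t-s,z,y)\,dz\le CR^{-\alpha}S^*_t(y).$$
Hence $0\le I-I_0\le CJ$, and (\ref{eq:goal}) follows.

\emph{Case 3: $t^{1/\alpha}<\rho$ and $|x-\xi_ty|<R/4$.} Now $h_t(y)>2R/3$. Choose $u$ with $\dist(\xi_{t-u}y,D)=h_t(y)$, $0\le u\le t$. By Lemma \ref{lem:flow}, $|\theta_ux-\xi_{t-u}y|<R/3$, so $\dist(\theta_ux,D)>R/3$. In particular $0<u<t$, and $\tau>u$ implies $\sigma\le u$. By (\ref{eq:exit}) and (\ref{eq:tail}),
$$m_s(x)\le CR^{-\alpha}S_t(x)\ \text{ for } s\ge u,\qquad m^*_{t-s}(y)\le CR^{-\alpha}S_t^*(y)\ \text{ for } s\le u .$$
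Thus $I\le CJ$. Finally, by Lemma \ref{lem:upper},
$$p_D(t,x,y)\le m_u(x)\sup_zp_D(t-u,z,y)\le CR^{-d-\alpha}J .$$
This proves (\ref{eq:goal}) in the last case.
\end{proof}

From now on we write $S=S_{t_0}$ and $S^*=S^*_{t_0}$.

\begin{cor}\label{cor:Green}
Fix $t_1\in(0,t_0]$ and $\rho>0$. With constants depending also on $t_1$ and $\rho$, we have for $x,y\in D$
\begin{align}
&p_D(t,x,y)\le Ce^{-ct}S(x)S^*(y)\qquad\text{if } t\ge t_1,\label{eq:large}\\
&G(x,y)\approx\int_0^{t_1}p_D(t,x,y)\,dt\ge cS(x)S^*(y),\label{eq:G1}\\
&G(x,y)\approx S(x)S^*(y)\qquad\text{if }|x-y|\ge\rho.\label{eq:G2}
\end{align}
Moreover, $\int_DG(x,z)\,dz\le C$ and $G(x,\cdot)$ is continuous on $D\setminus\{x\}$.
\end{cor}
\begin{proof}
The process leaves $D$ no later than at the first jump of $Z$ longer than $\diam D$. Hence $m_t\le e^{-ct}$, $\int G(x,z)\,dz\le C$, and $p_D(s,\cdot,\cdot)\le Ce^{-cs}$ for $s\ge t_1/3$. Cutting off time intervals of length $t_1/3$ at both ends, as in (\ref{eq:diag}), we get (\ref{eq:large}). By (\ref{eq:J}), $p_D(t,x,y)\ge cS(x)S^*(y)$ for $t_1/2\le t\le t_1$. This gives (\ref{eq:G1}). If $|x-y|\ge\rho$, then $R\ge c$ by (\ref{eq:free}). Since $\int_0^{t_0}I\,dt\le S(x)S^*(y)$, we obtain (\ref{eq:G2}). Continuity follows by dominated convergence.
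\end{proof}

\subsection{Explicit estimates at transversal points}\label{sec:trans}

In this subsection $\alpha<1$. We call $Q_0\in\partial D$ an \emph{outflow} point if $b(Q_0)\ne0$ and, near $Q_0$, the set $D$ is the region above the graph of a Lipschitz function in an orthonormal frame whose last axis has the direction of $-b(Q_0)$. \emph{Inflow} points are defined in the same way with $+b(Q_0)$. Outflow and inflow points form disjoint, relatively open sets $\partial_+D$ and $\partial_-D$. For a $\mathcal C^1$ set with outer normal $n$ we have $\partial_\pm D=\{\pm\, b\cdot n>0\}$.

Let $Q_0\in\partial_+D$. By the continuity of $b$ there are $\kappa>0$, $t_1\in(0,t_0]$ and a ball $V$ centered at $Q_0$ such that
\begin{equation}\label{eq:cone}
\delta(\xi_sy)\ge\kappa s,\quad\dist(\theta_sP,D)\ge\kappa s\qquad\text{for } y\in\overline D\cap2V,\ P\in\partial D\cap2V,\ 0\le s\le t_1 .
\end{equation}
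At an inflow point the same holds with $\xi$ and $\theta$ interchanged.

\begin{lem}\label{lem:trans}
If $V$ and $t_1$ are small enough, then for $x,y\in D\cap V$ and $t\le t_1$ the following estimates hold, with constants depending also on $Q_0$.

(i) If $Q_0\in\partial_+D$, then $m_t^*(y)\approx1$, $S_t(x)\approx t\wedge\delta(x)$, $p_D(t,x,y)\approx(t\wedge\delta(x))\Lambda^{-d-\alpha}$.

(ii) If $Q_0\in\partial_-D$, then $m_t(x)\approx1$, $S^*_t(y)\approx t\wedge\delta(y)$, $p_D(t,x,y)\approx(t\wedge\delta(y))\Lambda^{-d-\alpha}$.
\end{lem}
\begin{proof}
We may assume that $s^{1/\alpha}\le\kappa s/4$ for $s\le t_1$.

(i) Compare $x$ with a nearest boundary point. By (\ref{eq:cone}) and Lemma \ref{lem:flow}, $\dist(\theta_sx,D)\ge\kappa s/2$ for $8\delta(x)/\kappa\le s\le t_1$. For such $s$, (\ref{eq:exit}) gives
\begin{equation}\label{eq:gron}
m_s(x)\le Cs^{-\alpha}S_s(x).
\end{equation}
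As $s^{-\alpha}$ is integrable, Gronwall's lemma yields $S_t(x)\le C(t\wedge\delta(x))$. The reverse bound follows from (\ref{eq:interior}).

To estimate $m_t^*(y)$ put $\psi(z)=(t\wedge|z-y|)|z-y|^{-d-\alpha}$. This function decreases in $|z-y|$, and $\int\psi=Ct^{1-\alpha}$. Let $w\in D^c$, $0<s\le t$ and $\rho=|w-\xi_sy|$. Then $\rho\ge\kappa s\ge s^{1/\alpha}$, so $\PP^w(|X_s-y|\le3\rho)\ge c$ by Lemmas \ref{lem:flow} and \ref{lem:tube}(ii). Consequently
$$p(s,w,y)\le Cs\rho^{-d-\alpha}\le C\,\EE^w\psi(X_s).$$
By (\ref{eq:Hunt}) and the strong Markov property,
$$p(t,z,y)-p_D(t,z,y)\le C\,\EE^z\psi(X_t)\le Ct^{1-\alpha}t^{-d/\alpha},\qquad z\in D.$$
If $t_1$ is small, it follows that $p_D(t,z,y)\ge ct^{-d/\alpha}$ for $z\in B(\xi_ty,t^{1/\alpha})\subset D$. Hence $m_t^*(y)\ge c$. Since $h_t(y)=0$, Theorem \ref{th:heat} gives the estimate of $p_D$.

(ii) The estimate of $S_t^*(y)$ is obtained as above, with (\ref{eq:tail}) in place of (\ref{eq:exit}). Since $\alpha<1$, we have $Z_s/s\to0$ almost surely as $s\to0$ \cite[Theorem 43.20]{Sato}. Given $\eps>0$, for small $V$ and $t_1$ it follows that $|X_s-x-sb(Q_0)|\le\eps s$ for all $s\le t_1$, with probability at least $1/2$. For small $\eps$ such a path stays in $D$, so $m_t(x)\ge1/2$. Finally, $\theta_sx\in D$ for $0\le s\le t$, so $h_t(y)\le2\Lambda$ by Lemma \ref{lem:flow}. We apply Theorem \ref{th:heat} again.
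\end{proof}

\begin{cor}\label{cor:explicit}
Let $\alpha<1$ and $\partial D=\partial_+D\cup\partial_-D$. Put $\delta_\pm=1\wedge\dist(\cdot,\partial_\pm D)$, where $\dist(\cdot,\emptyset)=\infty$. Then
$$G(x,y)\approx\int_0^1\frac{t\wedge\big(\delta_+(x)\delta_-(y)\big)}{(t^{1/\alpha}+|x-\xi_ty|)^{d+\alpha}}\,dt,\qquad x,y\in D .$$
\end{cor}
\begin{proof}
The sets $\partial_\pm D$ are compact and disjoint. By Lemma \ref{lem:trans} and (\ref{eq:interior}), $S\approx\delta_+$ and $S^*\approx\delta_-$. For $|x-y|\ge\rho$ both sides are therefore comparable to $\delta_+(x)\delta_-(y)$, by (\ref{eq:G2}) and (\ref{eq:free}). If $\rho$ is small and $|x-y|<\rho$, then either $x,y$ lie in one of finitely many balls $V$, or both lie at distance at least $c$ from $\partial D$. In both cases the integrand is comparable to $p_D(t,x,y)$ for $t$ up to some fixed $t_1$. This follows from Lemma \ref{lem:trans} in the first case, and from (\ref{eq:interior}) and Theorem \ref{th:heat} in the second. The integrals over $[t_1,1]$ and $[t_1/2,t_1]$ are comparable, so (\ref{eq:G1}) ends the proof.
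\end{proof}

\begin{remark}
For $\alpha=1$ we have $R\approx t+|x-y|$. Then (\ref{eq:ODE}) and Lemma \ref{lem:lower}(ii) with $y=x$ give $S_t^*\approx tm_t^*$ and $S_t\approx tm_t$. Thus Theorem \ref{th:heat} reduces to the factorization $p_D\approx m_t(x)m_t^*(y)p$ studied in \cite{BGR,CKSV,ChoS}. For $\alpha<1$ this factorization fails near every outflow point. Indeed, for $\delta(x)\le\kappa t/8$ we have $p_D/p\approx\delta(x)/t$ there, while $m_t(x)m_t^*(y)\le C\delta(x)/t^{\alpha}$ by (\ref{eq:gron}).
\end{remark}

\section{Martin kernel and Martin representation}\label{sec:Martin}

We return to $0<\alpha\le1$. Fix $x_0\in D$ and put $K(x,y)=G(x,y)/G(x_0,y)$. From now on constants may depend on $x_0$. We call $Q\in\partial D$ \emph{accessible} if (\ref{eq:test}) holds, with $0^{-\alpha}=\infty$, and we denote the set of such points by $\partial_LD$. The term, and the alternative between a harmonic function and a Poisson kernel, come from the work of Bogdan, Kulczycki and Kwa\'snicki \cite{BKK} on $\Delta^{\alpha/2}$. There inaccessible points occur where the set is thin. Here the drift produces them, even on a sphere.

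\subsection{Existence of the $L$-Martin kernel}

Fix $Q\in\partial D$ and let $\ell(t)=1/(t+h_t(Q)^\alpha)$. The point $Q$ is accessible if and only if $\int_0^{t_0}\ell=\infty$. Indeed, $\ell(t)\le h_t(Q)^{-\alpha}$. Conversely, if the decreasing function $\ell$ is integrable, then $t\ell(t)\to0$, and so $\ell(t)\approx h_t(Q)^{-\alpha}$ near $0$.

By Lemma \ref{lem:flow}, $|h_t(y)-h_t(Q)|\le2t^{1/\alpha}$ if $|y-Q|^\alpha\le t\le t_0$, for any choice of the two trajectories. Thus accessibility does not depend on this choice, and (\ref{eq:ODE}) becomes
\begin{equation}\label{eq:log}
\log\frac{S_t^*(y)}{S_s^*(y)}\approx\int_s^t\ell,\qquad|y-Q|^\alpha\le s\le t\le t_0 .
\end{equation}
In particular, if $Q$ is accessible, then
\begin{equation}\label{eq:omega}
\omega(t):=\limsup_{y\to Q}\frac{S_t^*(y)}{S^*(y)}\longrightarrow0\qquad\text{as } t\to0 .
\end{equation}
We will also use the identity
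\begin{equation}\label{eq:split}
G(x,y)=\int_0^tp_D(s,x,y)\,ds+\int_DG(x,z)p_D(t,z,y)\,dz .
\end{equation}
The next lemma is our substitute for the Boundary Harnack Principle.

\begin{lem}\label{lem:BHP}
Let $Q$ be accessible and $t\le t_0$. For all $y,y'\in D$ sufficiently close to $Q$,
$$\frac{p_D(t,z,y)}{S_t^*(y)}\approx\frac{p_D(t,z,y')}{S_t^*(y')},\qquad z\in D,$$
with constants independent of $t$.
\end{lem}
\begin{proof}
Choose $u\in(0,t)$ with $\int_u^t\ell\ge1$, and let $y,y'\in B(Q,u^{1/\alpha})$. We claim that
\begin{equation}\label{eq:tails}
\frac1{S_t^*(y)}\int_s^tm^*_v(y)\,dv=1-\frac{S_s^*(y)}{S_t^*(y)}\approx1\wedge\int_s^t\ell,\qquad0\le s\le t .
\end{equation}
For $s\ge u$ this follows from (\ref{eq:log}), because $1-e^{-a}\approx1\wedge a$ for $a\ge0$. For $s<u$ both sides are comparable to $1$, by monotonicity. The right-hand side of (\ref{eq:tails}) does not depend on $y$.

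The function $v\mapsto m_{t-v}(z)$ is non-decreasing, so it is a mixture of indicators of intervals ending at $t$. By (\ref{eq:tails}), the values of $S_t^*(y)^{-1}\int_0^tm_{t-v}(z)m_v^*(y)\,dv$ at $y$ and $y'$ are comparable. Also $R(t,z,y)\approx R(t,z,y')$ by Lemma \ref{lem:flow}. We conclude by Theorem \ref{th:heat}.
\end{proof}

\begin{thm}\label{th:exist}
For all $x\in D$ and $Q\in\partial D$ the limit
$$M(x,Q)=\lim_{D\ni y\to Q}\frac{G(x,y)}{G(x_0,y)}$$
exists in $(0,\infty)$. If $Q$ is not accessible, then $P_D(x,Q):=\int_DG(x,z)j(z-Q)\,dz$ is finite and $M(x,Q)=P_D(x,Q)/P_D(x_0,Q)$.
\end{thm}
\begin{proof}
In this proof constants may depend on $x$ and $Q$. By (\ref{eq:G2}), the function $\phi=K(x,\cdot)$ is bounded and bounded away from zero near $Q$.

\emph{Let $Q$ be accessible.} Let $\phi_-\le\phi_+$ be the lower and upper limits of $\phi$ at $Q$, and let $\eps\in(0,1/2)$. Choose $\rho$ so that $x,x_0\notin B(Q,2\rho)$ and $\phi\ge\phi_--\eps$ on $D\cap B(Q,\rho)$. Put
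$$\pi_y(dz)={\bf 1}_{B(Q,\rho)}(z)\,\frac{G(x_0,z)\,p_D(t,z,y)}{G(x_0,y)}\,dz .$$
Apply (\ref{eq:split}) at $x_0$ and at $x$. By (\ref{eq:far}) and Corollary \ref{cor:Green}, for $y\in B(Q,\rho/2)$ the numbers $1-\pi_y(D)$ and $\phi(y)-\int\phi\,d\pi_y$ lie between $0$ and $C_\rho S_t^*(y)/S^*(y)$. By (\ref{eq:omega}) we can fix $t$ so that both are less than $\eps$ for all $y$ close to $Q$.

For $y,y'$ close to $Q$ the masses of $\pi_y$ and $\pi_{y'}$ lie in $[1/2,1]$. Hence Lemma \ref{lem:BHP} gives $\pi_y\ge c\,\pi_{y'}$, with $c$ independent of $\eps$. Therefore
$$\phi(y)-\phi_-+C\eps\ge\int(\phi-\phi_-+\eps)\,d\pi_y\ge c\int(\phi-\phi_-+\eps)\,d\pi_{y'}\ge c\big(\phi(y')-\phi_--C\eps\big).$$
Let $y,y'\to Q$ so that $\phi(y)\to\phi_-$ and $\phi(y')\to\phi_+$. We get $\phi_+-\phi_-\le C\eps$, so the limit exists.

\emph{Let $Q$ be inaccessible.} Put $t=|y-Q|^\alpha$. We will show that
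\begin{equation}\label{eq:inacc}
G(x,y)/S_t^*(y)\longrightarrow P_D(x,Q)<\infty\qquad\text{as } y\to Q .
\end{equation}
Fix $z\in D$ and $\rho<\delta(z)/3$, and apply (\ref{eq:SM}) to $p_D(t,z,y)$ with $\sigma=\tau_{B(z,\rho)}$. Since $\PP^z(\sigma\le t)\to0$, the event $X_\sigma\notin B(Q,\rho)$ contributes $o(S_t^*(y))$, by (\ref{eq:far}). By (\ref{eq:IW}) the rest equals
$$\EE^z\int_0^{t\wedge\sigma}\int_{B(Q,\rho)}j(w-X_s)\,p_D(t-s,w,y)\,dw\,ds .$$
Here $|(w-X_s)-(Q-z)|<2\rho$, and by (\ref{eq:far})
$$\int_0^t\int_{B(Q,\rho)}p_D(s,w,y)\,dw\,ds=(1+O(t))S_t^*(y).$$
Letting $y\to Q$ and then $\rho\to0$, we get $p_D(t,z,y)/S_t^*(y)\to j(z-Q)$.

Now divide (\ref{eq:split}) by $S_t^*(y)$. The first term is $O(t)$ by (\ref{eq:far}). Fix a small $T\le t_0/2$ and put $B=B(Q,T^{1/\alpha})$. By (\ref{eq:far}) and dominated convergence, the integral over $D\setminus B$ tends to $\int_{D\setminus B}G(x,z)j(z-Q)\,dz$. For $z\in D\cap B$, (\ref{eq:G2}), (\ref{eq:log}) and the integrability of $\ell$ give $G(x,z)\le CS^*(z)\le CS_T^*(z)$. So, for $t\le T$, the integral over $D\cap B$ is at most
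$$\frac C{S_t^*(y)}\int_DS_T^*(z)p_D(t,z,y)\,dz=C\,\frac{S^*_{T+t}(y)-S_t^*(y)}{S_t^*(y)}\le C\Big(\exp\Big(C\int_0^{2T}\ell\Big)-1\Big).$$
This bound is finite and tends to $0$ with $T$. Hence (\ref{eq:inacc}) holds. We apply it at $x$ and at $x_0$.
\end{proof}

\subsection{Properties of the $L$-Martin kernel}

By Theorem \ref{th:exist}, $M(x,\cdot)$ extends $K(x,\cdot)$ continuously to $\overline D\setminus\{x,x_0\}$. We put $M(x,Q)=0$ for $x\notin D$.

\begin{thm}\label{th:harm}
If $Q\in\partial_LD$, then $M(\cdot,Q)$ is singular $L$-harmonic on $D$, and $K(\cdot,y)\to M(\cdot,Q)$ in $L^1(D)$ as $y\to Q$. If $Q\in\partial D\setminus\partial_LD$, then $M(x,Q)>\EE^xM(X_{\tau_U},Q)$ for all open $U\Subset D$ and $x\in U$.
\end{thm}
\begin{proof}
Let $Q$ be accessible and $y$ close to $Q$. Split the time integral defining $G$ at $t\le t_0$. By Corollary \ref{cor:Green}, $K(\cdot,y)$ is the sum of a function of $L^1$ norm at most $CS_t^*(y)/S^*(y)$ and a function bounded by $C_t$. By (\ref{eq:omega}), the functions $K(\cdot,y_n)$ are uniformly integrable whenever $y_n\to Q$. This gives the convergence in $L^1(D)$.

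Let $x\in U\Subset D$ and $\rho=\dist(Q,U)/2$. Integrating (\ref{eq:SM}) in time we get $K(x,y)=\EE^xK(X_{\tau_U},y)$ for $y$ near $Q$. Outside $B(Q,\rho)$ the functions $K(\cdot,y)$ are uniformly bounded, by (\ref{eq:G2}). On $D\cap B(Q,\rho)$ the law of $X_{\tau_U}$ has a bounded density, by (\ref{eq:IW}). So we may let $y\to Q$ under the expectation.

If $Q$ is inaccessible, then by the strong Markov property
$$P_D(x,Q)-\EE^xP_D(X_{\tau_U},Q)=\EE^x\int_0^{\tau_U}j(X_s-Q)\,ds>0 ,$$
and we use Theorem \ref{th:exist}.
\end{proof}

In particular $\partial_LD=\{Q:\EE^{x_0}M(X_{\tau_U},Q)=1\}$ for a ball $U\Subset D$ containing $x_0$, so $\partial_LD$ is a Borel set.

\subsection{$L$-Martin representation}

\begin{thm}\label{th:repr}
The formula
\begin{equation}\label{eq:repr}
u(x)=\int_{\partial_LD}M(x,Q)\,\mu(dQ)
\end{equation}
is a one-to-one correspondence between finite non-negative measures $\mu$ on $\partial_LD$ and non-negative singular $L$-harmonic functions $u$ on $D$. The minimal ones among these functions are the multiples of $M(\cdot,Q)$, $Q\in\partial_LD$.
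\end{thm}
\begin{proof}
By Theorem \ref{th:harm} and Tonelli's theorem, (\ref{eq:repr}) defines a singular $L$-harmonic function.

Conversely, let $u\ge0$ be singular $L$-harmonic. We approximate $u$ by Green potentials, as in Martin's classical argument. By (\ref{eq:IW}), $u$ is integrable on $D\setminus\overline U$ for every ball $U\Subset D$, hence on $D$. Let $\TT_t$ be the operator with kernel $p_D(t,\cdot,\cdot)$. For $x\in U\Subset D$ the Markov property gives
$$\EE^x[u(X_t);t<\tau_U]=\EE^x[u(X_{\tau_U});t<\tau_U]\uparrow u(x)\qquad\text{as } t\downarrow0 .$$
Exhausting $D$ by such $U$, we see that $\TT_tu\le u$ and $\TT_tu\uparrow u$ as $t\downarrow0$. By (\ref{eq:large}), $\TT_tu\to0$ as $t\to\infty$. Put
$$f_\eps=\frac{u-\TT_\eps u}\eps\ge0,\qquad\mu_\eps(dy)=G(x_0,y)f_\eps(y)\,dy .$$
Then
\begin{equation}\label{eq:pot}
\int_DK(x,y)\,\mu_\eps(dy)=Gf_\eps(x)=\frac1\eps\int_0^\eps\TT_su(x)\,ds\uparrow u(x)\qquad\text{as }\eps\downarrow0 .
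\end{equation}
In particular $\mu_\eps(D)\uparrow u(x_0)$.

Let $x\in D$ and let $F\subset D$ be compact. Choose a smooth open set $U$ with $F\cup\{x\}\subset U\Subset D$, and let $G_U$ be its Green function. By monotone convergence and the harmonicity of $u$,
$$G_Uf_\eps(x)=Gf_\eps(x)-\EE^xGf_\eps(X_{\tau_U})\to0 .$$
On $F$ the function $G_U(x,\cdot)$ is bounded below, by (\ref{eq:G1}) and (\ref{eq:interior}) for $U$. The difference $G(x,\cdot)-G_U(x,\cdot)$ equals $\EE^xG(X_{\tau_U},\cdot)$ a.e., and so it is bounded on $F$ by (\ref{eq:G2}). Hence $\int_FG(x,y)f_\eps(y)\,dy\to0$.

Taking $x=x_0$, we see that every weak limit point $\mu$ of $(\mu_\eps)$ on $\overline D$ is concentrated on $\partial D$. For general $x$, we see that $K(x,\cdot)$ may be cut off near $x$ and $x_0$ without changing the limit in (\ref{eq:pot}). Thus $u=\int_{\partial D}M(\cdot,Q)\,\mu(dQ)$. For a ball $U\Subset D$ containing $x_0$ we now have
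$$\int_{\partial D}\big[1-\EE^{x_0}M(X_{\tau_U},Q)\big]\mu(dQ)=u(x_0)-\EE^{x_0}u(X_{\tau_U})=0 .$$
By Theorem \ref{th:harm}, $\mu$ is concentrated on $\partial_LD$.

To prove uniqueness, let $f_\eps^Q$ and $\mu_\eps^Q$ correspond to $u=M(\cdot,Q)$, $Q\in\partial_LD$. The $L^1$ convergence in Theorem \ref{th:harm}, together with (\ref{eq:far}) and (\ref{eq:G2}), gives
$$f_\eps^Q(z)=\lim_{y\to Q}\frac1{\eps\,G(x_0,y)}\int_0^\eps p_D(s,z,y)\,ds\le C_\rho\,\omega(\eps),\qquad|z-Q|\ge\rho .$$
Since $\mu_\eps^Q(D)\uparrow1$, (\ref{eq:omega}) shows that $\mu^Q_\eps$ converges weakly to the unit mass at $Q$. If $u$ is given by (\ref{eq:repr}), then $\mu_\eps=\int\mu_\eps^Q\,\mu(dQ)\to\mu$ weakly. So $u$ determines $\mu$. The statement on minimal functions follows from existence and uniqueness.
\end{proof}

For smooth data the test (\ref{eq:test}) reduces to finitely many differentiations.

\begin{cor}\label{cor:smooth}
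Let $b$ and $\Phi$ be smooth, with $D=\{\Phi>0\}$ and $\nabla\Phi\ne0$ on $\partial D$. For $Q\in\partial D$ put $c_k=(-b\cdot\nabla)^k\Phi(Q)$. Then $Q\notin\partial_LD$ if and only if the first nonzero term $c_k$ of this sequence exists, is negative, and has index $k<1/\alpha$.
\end{cor}
\begin{proof}
The numbers $c_k$ are the derivatives of $s\mapsto\Phi(\xi_sQ)$ at $0$, and $\dist(\cdot,D)\approx(-\Phi)\vee0$ near $Q$. In the case described, $h_t(Q)\approx t^k$ with $\alpha k<1$. In all other cases $h_t(Q)=O(t^{1/\alpha})$.
\end{proof}

\begin{remark}
Let $D=B(0,1)$ and $\Phi=1-|x|^2$. For a constant $b\ne0$ we have $c_1=2b\cdot Q$ and $c_2=-2|b|^2$. This gives the hemispheres described in the Introduction. For the Ornstein--Uhlenbeck drift, $b(x)=\lambda x$ near $\overline D$, we have $c_1=2\lambda$. So if $\alpha<1$ and $\lambda<0$, the only non-negative singular $L$-harmonic function on the ball is $0$.
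\end{remark}

\section{Relative Fatou Theorem for $L$-harmonic functions}\label{sec:Fatou}

In this section $\alpha<1$. By (\ref{eq:cone}), $\partial_+D\subset\partial_LD$. We first show that near $\partial_+D$ the Martin kernel behaves like the $(d-1)$-dimensional stable heat kernel, with the time measured along the flow. Put
$$k_s(r)=\frac{s}{(s^{1/\alpha}+r)^{d-1+\alpha}} .$$

\begin{lem}\label{lem:Mest}
Let $\Sigma\subset\partial_+D$ be compact and $A>0$. There is $s_0>0$ such that, if $P\in\Sigma$, $0<s\le s_0$ and $|x-\xi_sP|\le As^{1/\alpha}$, then
$$\delta(x)\approx s\qquad\text{and}\qquad M(x,Q)\approx k_s(|P-Q|)\quad\text{for all } Q\in\partial D .$$
The constants depend also on $\Sigma$ and $A$.
\end{lem}
\begin{proof}
By compactness we may assume that $P\in\frac12V$, where $V$ is a small ball around a point $Q_0\in\partial_+D$, as in Lemma \ref{lem:trans}. For small $s$ we have $x\in\frac34V$, and $\delta(x)\approx s$ by (\ref{eq:cone}). If $Q\notin V$, then $M(x,Q)\approx S(x)\approx s$ by (\ref{eq:G2}), as required.

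Let $Q\in V$. For $y\in D$ near $Q$ we have $G(x_0,y)\approx S^*(y)\approx1$. We insert Lemma \ref{lem:trans}(i) into (\ref{eq:G1}) and let $y\to Q$. The integrands stay bounded, and $\Lambda(t,x,y)\approx\Lambda(t,x,Q)$ for $t\ge|y-Q|^\alpha$. Hence
\begin{equation}\label{eq:Mint}
M(x,Q)\approx\int_0^{t_1}(t\wedge s)\,\Lambda(t,x,Q)^{-d-\alpha}\,dt .
\end{equation}
The points $P,Q$ lie on a Lipschitz graph over the hyperplane orthogonal to $b(Q_0)$. Therefore $|P-Q+(t-s)b(Q_0)|\approx|P-Q|+|t-s|$. Write $\xi_sP-\xi_tQ=(\xi_sP-\xi_sQ)+(\xi_sQ-\xi_tQ)$. Lemma \ref{lem:flow} and the continuity of $b$ give
$$\big|\xi_sP-\xi_tQ-\big(P-Q+(t-s)b(Q_0)\big)\big|\le\eta\big(|P-Q|+|t-s|+s^{1/\alpha}\big),$$
where $\eta$ is as small as we wish if $V$ and $t_1$ were chosen small. Thus
$$s^{1/\alpha}+|x-\xi_tQ|\approx s^{1/\alpha}+|P-Q|+|t-s| .$$
On the left we may replace $s^{1/\alpha}$ by $t^{1/\alpha}$. Indeed, $t^{1/\alpha}\le s^{1/\alpha}+C|t-s|$. In the other direction, either $t\ge s/2$, or $s^{1/\alpha}\le2s_0^{1/\alpha-1}|t-s|$, which is absorbed by the right-hand side for small $s_0$. So
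$$\Lambda(t,x,Q)\approx s^{1/\alpha}+|P-Q|+|t-s| .$$
Now the upper bound follows from (\ref{eq:Mint}) and $t\wedge s\le s$. For the lower bound we integrate over $s\le t\le t_1$, assuming $s_0\le t_1/2$.
\end{proof}

Let $u$ and $v$ be non-negative singular $L$-harmonic functions on $D$, with measures $\mu$ and $\nu$ in (\ref{eq:repr}). Let $\mu=f\nu+\mu_{sing}$ be the Lebesgue decomposition of $\mu$ with respect to $\nu$. As for $\Delta^{\alpha/2}$ in \cite{BD,MR}, the kernel estimate reduces the study of $u/v$ to differentiation of measures.

\begin{thm}\label{th:Fatou}
({\bf Relative Fatou Theorem}) For $\nu$-almost every $Q\in\partial_+D$ and every $A>0$,
$$\lim_{s\to0^+}\ \sup_{|x-\xi_sQ|\le As^{1/\alpha}}\Big|\frac{u(x)}{v(x)}-f(Q)\Big|=0 .$$
\end{thm}
\begin{proof}
Put $\lambda_Q=|f-f(Q)|\nu+\mu_{sing}$. By the Lebesgue--Besicovitch theorem \cite[Sections 1.6 and 1.7]{EG}, for $\nu$-almost every $Q$,
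$$\lim_{r\to0}\frac{\lambda_Q(B(Q,r))}{\nu(B(Q,r))}=0,\qquad\liminf_{r\to0}\frac{\nu(B(Q,r))}{r^{d-1}}>0 .$$
The second property comes from differentiating the surface measure with respect to $\nu$. Fix such a point $Q\in\partial_+D$, and write $k_s\nu=\int k_s(|Q-Q'|)\,\nu(dQ')$, and similarly for $\lambda_Q$. The second property gives $k_s\nu\ge c(Q)>0$ for small $s$.

Given $\eps>0$, choose $\rho$ so that $\lambda_Q(B(Q,r))\le\eps\nu(B(Q,r))$ for $r\le\rho$. Since $k_s$ is decreasing, integration over its level sets yields $k_s\lambda_Q\le\eps\,k_s\nu+k_s(\rho)\lambda_Q(\partial D)$. By Lemma \ref{lem:Mest} with $P=Q$,
$$\Big|\frac{u(x)}{v(x)}-f(Q)\Big|\le C\,\frac{k_s\lambda_Q}{k_s\nu}\le C\eps+C_\rho s ,$$
with constants independent of $x$ and $s$. We let $s\to0$ and then $\eps\to0$.
\end{proof}

The cusps in Theorem \ref{th:Fatou} are much narrower than the cones of \cite{GJL}. We finish by showing that this is necessary. The construction follows the idea of Littlewood's example on tangential limits \cite{L}.

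\begin{thm}\label{th:sharp}
Let $\partial_+D\ne\emptyset$, and let $v$ correspond to the surface measure $\nu$ on $\partial_+D$. Let $g(s)/s^{1/\alpha}\to\infty$ as $s\to0^+$. Then there is a singular $L$-harmonic function $u$, with $0\le u\le v$, such that for all $Q$ in a set of positive surface measure in $\partial_+D$:

(i) $u(x)/v(x)$ has no limit as $s\to0^+$ with $x\in D$, $|x-\xi_sQ|\le g(s)$;

(ii) $u/v$ has no non-tangential limit at $Q$.
\end{thm}
\begin{proof}
We may assume that $g(s)\le s$. Fix a compact set $\Sigma\subset\partial_+D$ with $\nu(\Sigma)>0$. For a sequence $s_n\downarrow0$ let $N_n$ be a maximal $g(s_n)/2$-separated subset of $\Sigma$. It has at most $Cg(s_n)^{1-d}$ points. Put
$$E=\bigcup_n\bigcup_{P\in N_n}B(P,s_n^{1/\alpha}).$$
If the $s_n$ are small enough, then $\nu(E)\le C\sum_n\big(s_n^{1/\alpha}/g(s_n)\big)^{d-1}<\nu(\Sigma)$. Let $u$ correspond to the measure ${\bf 1}_E\nu$. By Lemma \ref{lem:Mest}, $u(\xi_{s_n}P)\ge c$ and $v(\xi_{s_n}P)\le C$ for $P\in N_n$.

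For $Q\in\Sigma$ choose $P_n\in N_n$ with $|P_n-Q|\le g(s_n)/2$, and let $x_n=\xi_{s_n}P_n$. Then $u(x_n)/v(x_n)\ge c$, and $|x_n-\xi_{s_n}Q|\le g(s_n)$ by Lemma \ref{lem:flow}. On the other hand, by Theorem \ref{th:Fatou}, $u(\xi_sQ)/v(\xi_sQ)\to0$ for almost every $Q\in\Sigma\setminus E$. This proves (i). Both approaches are non-tangential, because $|x_n-Q|\le Cs_n\le C\delta(x_n)$ and $|\xi_sQ-Q|\le C\delta(\xi_sQ)$. This proves (ii).
\end{proof}

\end{document}
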